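\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\def\RR{\mathbb{R}}
\def\E{\mathbb{E}}
\def\id{\mathrm{id}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Flows for SDEs with unbounded H\"older drift:\\
a short proof through the mean position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli, Gubinelli and Priola proved that a non-degenerate SDE with a
possibly unbounded H\"older drift generates a flow of diffeomorphisms,
which is stable under perturbations of the drift. We give a short proof
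of their theorem. As a change of variables we take the mean position of
the diffusion, averaged over a short time interval. All its regularity
comes from one inequality for Gaussian kernels, and no Schauder theory
is used. The proof needs only $C^{1+\theta}$ diffusion coefficients and
gives rates in the stability statement.
\end{abstract}

\section{Introduction}

This paper is concerned with the flow generated in $\RR^d$ by the
equation
\begin{equation}\label{SDE}
dX_t=b(X_t)\,dt+\sum_{i=1}^k\sigma_i(X_t)\,dW^i_t,\qquad t\ge s,\qquad
X_s=x,
\end{equation}
driven by a Brownian motion $W$ in $\RR^k$. The matrix
$\sigma=(\sigma_i)$ is bounded, regular and non-degenerate. The drift
$b$ is only $\theta$-H\"older continuous, uniformly on balls of radius
one, and may grow linearly.

For coefficients with bounded H\"older derivatives, the existence of a
flow of diffeomorphisms is classical (see \cite{K}, \cite{K1}). For
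irregular drifts, non-degenerate noise still gives pathwise uniqueness
(see \cite{Zv}, \cite{V}, \cite{KR}). A differentiable flow was
constructed for bounded H\"older drift and additive noise in
\cite{FGP0}, and then for \eqref{SDE} by Flandoli, Gubinelli and Priola
\cite[Theorem 7]{FGP}. Later papers treat degenerate noise \cite{WZ},
Dini drifts \cite{WLW}, and drifts which are only integrable in time
\cite{O}, \cite{WWLD}.

These constructions of flows rest on the regularity theory of a
Kolmogorov equation. In \cite{FGP} the equation is
$\lambda\psi-L\psi=b$, where $L$ is the generator of \eqref{SDE}. To
solve it, the authors estimate three derivatives of the semigroup of a
smooth equation by the Bismut-Elworthy-Li formula, deduce Schauder
estimates for unbounded data, and reach H\"older drifts by perturbation
and the continuity method. One can also split $b$ into a smooth
Lipschitz part and a bounded part, and put only the second on the
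right-hand side (compare with \cite{YZ}). The work is then done by the
Schauder theory for growing coefficients of Krylov and Priola \cite{KP}.

Our purpose is to prove the whole of \cite[Theorem 7]{FGP} without such
a theory (see Theorem \ref{main}). We do not prescribe an equation for
the change of variables. For smooth coefficients we simply put
\begin{equation}\label{idea}
v_t(x)=\E X_t^x,\qquad \Psi=\frac1\tau\int_0^\tau v_t\,dt,
\qquad\text{so that}\qquad L\Psi=\frac{v_\tau-\id}{\tau}.
\end{equation}
Here $X^x$ starts from $x$ at time $0$ and $\tau$ is small. The new
drift $L\Psi$ is then as regular as $\Psi$ itself, and everything
reduces to a bound on $v_t$. This bound is easy because $v$ solves a
homogeneous equation with a \emph{linear} initial datum. When $X^x$ is
compared with a Gaussian process, the main term has no second
derivative and the error is small. One inequality, \eqref{key} below,
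gives at once the invertibility of $\Psi$, the bound on $D^2\Psi$ and
its H\"older continuity. Stability is proved with a single map $\Psi$
for both drifts, followed by an interpolation, so we never compare two
changes of variables.

Besides It\^o calculus we use two classical facts, both about equations
with regular coefficients: the backward Kolmogorov equation and Kunita's
flow theorem. They are stated below as (A) and (B).

Several ingredients come from earlier work. Up to time reversal, $v_t$
is Zvonkin's map \cite{Zv}, and the use of a time-independent map close
to the identity is taken from \cite{FGP}. Following the integral curves
of $b$ is the idea of \cite{KP}; these curves also appear in
\cite[Lemma 4]{FGP}. The comparison with a Gaussian process frozen along
them is that of \cite{C}, \cite{CHM} and \cite{MPZ}. Reading H\"older
norms from the derivatives of a mollification is classical, and is used
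for Schauder estimates in \cite{T}, \cite{WZ} and, with Littlewood-Paley
blocks, in \cite{HWZ}. Thus estimates like those of Lemma \ref{mean} are
known, and so is the sufficiency of $C^{1+\theta}$ diffusion
coefficients in related settings \cite{WZ}. What we have not found
elsewhere is the choice \eqref{idea} and the resulting short proof of
the theorem.

\paragraph{Notations and assumptions}

We write $|\cdot|$ for the Euclidean (Hilbert-Schmidt) norm of vectors,
matrices and tensors, $\|\cdot\|_0$ for the supremum norm on $\RR^d$, and
\[
[f]_\theta=\sup_{0<|x-y|\le1}\frac{|f(x)-f(y)|}{|x-y|^\theta},
\qquad \theta\in(0,1).
\]
Cutting a segment into pieces of length at most one gives
\begin{equation}\label{inc}
|f(x)-f(y)|\le[f]_\theta\,(|x-y|^\theta+|x-y|),\qquad x,y\in\RR^d.
\end{equation}
The space $C_b^\theta$ consists of the functions with
$\|f\|_0+[f]_\theta<\infty$. They are globally $\theta$-H\"older
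continuous. This space contains the bounded Lipschitz functions, and is
stable under products and under Lipschitz changes of variables.

The stochastic basis is fixed, and $\mathcal F_{s,t}$ is the completed
$\sigma$-algebra of the increments of $W$ on $[s,t]$. We set
$a=\sigma\sigma^*$ and
\[
Lu=\tfrac12\mathrm{Tr}(aD^2u)+b\cdot Du,
\]
acting componentwise on vector valued functions. We fix $\theta\in(0,1)$
and make three assumptions.

\begin{hypothesis}\label{h1}
$[b]_\theta<\infty$.
\end{hypothesis}

\begin{hypothesis}\label{h2}
$\sigma$ is bounded and differentiable, with $D\sigma\in C_b^\theta$.
\end{hypothesis}

\begin{hypothesis}\label{h3}
$a(x)$ is invertible for every $x$, and $\|a^{-1}\|_0<\infty$.
\end{hypothesis}

These are the assumptions of \cite{FGP}, except that Hypothesis \ref{h2}
replaces the stronger condition $\sigma\in C_b^3$. We choose $K\ge1$
with
\begin{equation}\label{K}
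[b]_\theta+\|\sigma\|_0+\|D\sigma\|_0+[D\sigma]_\theta+\|a^{-1}\|_0\le K.
\end{equation}
In particular $K^{-1}I\le a\le K^2I$, and $a$ is $2K^2$-Lipschitz.
Constants denoted by $C$ may change from line to line and \emph{depend
only on $d,k,\theta,K$}, unless we say otherwise.

\section{Regularity results for the mean position}

\subsection{Estimates on the derivatives of the mean}

In this subsection we suppose, besides \eqref{K}, that
\begin{equation}\label{smooth}
b,\sigma\ \text{are $C^\infty$ and their derivatives of every order
$\ge1$ are bounded.}
\end{equation}
Let $v_t(x)=\E X_t^x$. We use the following form of the backward
Kolmogorov equation (see \cite[Chapter 5, Sections 5 and 6]{F}).

\begin{itemize}
\item[(A)] \emph{Under \eqref{smooth}, $v$ is of class $C^{1,2}$ on
$[0,\infty)\times\RR^d$ and solves $\partial_tv=Lv$, $v_0=\id$. The
derivatives $Dv_t(x)=\E\,DX_t^x$ and $D^2v_t(x)=\E\,D^2X_t^x$ are bounded
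on $[0,1]\times\RR^d$.}
\end{itemize}

The bounds in (A) come from the variation equations and involve the
derivatives of $b$. We only use that they are finite.

\begin{lemma}\label{mean}
Assume \eqref{K} and \eqref{smooth}. There is $\tau\in(0,1]$, depending
only on $d,k,\theta,K$, such that
\[
\|Dv_t-I\|_0\le\tfrac12,\qquad \|D^2v_t\|_0+[D^2v_t]_\theta\le C,
\qquad 0\le t\le\tau.
\]
\end{lemma}

\begin{proof}
Let $\tau\in(0,1]$, to be chosen in Step II, and put
\[
m=\sup_{t\le\tau}\big(\|Dv_t\|_0+\|D^2v_t\|_0\big)<\infty.
\]
Let $H_\varepsilon$ be the convolution with the centred Gaussian density
of covariance $\varepsilon I$.

\medskip\noindent\textbf{Step I} (the basic inequality). We claim that,
for $t\le\tau$, $0<\varepsilon\le1$ and $j=1,2,3,4$,
\begin{equation}\label{key}
\|D^jH_\varepsilon(v_t-\id)\|_0\le
Cm\int_0^t(\varepsilon+s)^{(\theta-j)/2}\,ds .
\end{equation}
Fix $t$ and $x$. Let $\dot y_s=b(y_s)$, $y_0=x$, and let
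$G_s=\int_0^s\sigma(y_r)\,dW_r$. For $z\in\RR^d$, apply It\^o's formula
to $s\mapsto v_{t-s}(y_s+z+G_s)$ on $[0,t]$ and take expectations. The
stochastic integral has a bounded integrand. Since $\partial_tv=Lv$,
$v_0=\id$ and $\E G_t=0$, we get
\begin{equation}\label{duh}
v_t(x+z)=y_t+z+\int_0^t\E\,g_s(z+G_s)\,ds,
\end{equation}
where
\[
g_s(w)=\tfrac12\mathrm{Tr}\big[(a(y_s+w)-a(y_s))\,D^2v_{t-s}(y_s+w)\big]
+(b(y_s+w)-b(y_s))\cdot Dv_{t-s}(y_s+w).
\]
Only increments of the coefficients appear here. So, by \eqref{inc},
\begin{equation}\label{g}
|g_s(w)|\le Cm\,(|w|^\theta+|w|).
\end{equation}
Now apply $H_\varepsilon$ to \eqref{duh} in the variable $z$. Since
$H_\varepsilon$ preserves affine functions,
\[
H_\varepsilon(v_t-\id)(x+z)=y_t-x+\int_0^t\!\int_{\RR^d}
g_s(w)\,q_s(w-z)\,dw\,ds,
\]
where $q_s$ is the centred Gaussian density with covariance
$Q_s=\varepsilon I+\int_0^sa(y_r)\,dr$. We have
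$K^{-1}(\varepsilon+s)I\le Q_s\le K^2(\varepsilon+s)I$ and
$\varepsilon+s\le2$. The substitution $w=Q_s^{1/2}w'$ therefore gives
\[
\int_{\RR^d}(|w|^\theta+|w|)\,|D^jq_s(w)|\,dw\le
C(\varepsilon+s)^{(\theta-j)/2}.
\]
The objects $y_s$, $g_s$, $q_s$ do not depend on $z$. Differentiate $j$
times in $z$ at $z=0$, which can be done under the integrals because
$\varepsilon>0$, and use \eqref{g}. This gives \eqref{key} at the point
$x$, which was arbitrary.

\medskip\noindent\textbf{Step II} ($j=1,2$). Letting $\varepsilon\to0$
in \eqref{key}, we find
\[
\|Dv_t-I\|_0+\|D^2v_t\|_0\le C_0\,m\,\tau^{\theta/2},\qquad t\le\tau,
\]
with $C_0=C_0(d,k,\theta,K)$. Choose $\tau$ so that
$C_0\tau^{\theta/2}\le1/(4\sqrt d)$. As $|I|=\sqrt d$, we get
$m\le\sqrt d+m/4$. Hence $m\le2\sqrt d$ and
$\|Dv_t-I\|_0+\|D^2v_t\|_0\le\frac12$.

\medskip\noindent\textbf{Step III} ($j=3,4$). Let $h=D^2v_t$, a bounded
continuous function. For $j=3,4$ the integral in \eqref{key} converges
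on $(0,\infty)$, so that
\[
\|DH_\varepsilon h\|_0\le C\varepsilon^{(\theta-1)/2},\qquad
\|\partial_\varepsilon H_\varepsilon h\|_0
=\tfrac12\|\Delta H_\varepsilon h\|_0\le C\varepsilon^{\theta/2-1}.
\]
Integrating the second bound gives
$\|H_\varepsilon h-h\|_0\le C\varepsilon^{\theta/2}$. Therefore
\[
|h(x)-h(x')|\le C\varepsilon^{\theta/2}
+C\varepsilon^{(\theta-1)/2}|x-x'|.
\]
For $0<|x-x'|\le1$, the choice $\varepsilon=|x-x'|^2$ yields
$[h]_\theta\le C$.
\end{proof}

\subsection{The change of variables}

We now drop the assumption \eqref{smooth}.

\begin{theorem}\label{map}
Assume \eqref{K}. There is a $C^2$-diffeomorphism $\Psi$ of $\RR^d$ such
that
\begin{equation}\label{psi}
\|D\Psi-I\|_0\le\tfrac12,\qquad \|D^2\Psi\|_0+[D^2\Psi]_\theta\le C.
\end{equation}
Moreover $L\Psi$ is of class $C^1$, and $D(L\Psi)$ and $D(\Psi^{-1})$
are bounded by $C$ and $C$-Lipschitz.
\end{theorem}

\begin{proof}
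Let $b_n,\sigma_n$ be standard mollifications of $b,\sigma$, with
generator $L_n$ and mean $v^n$. They satisfy \eqref{smooth} and converge
uniformly to $b,\sigma$. For large $n$ they satisfy \eqref{K} with $K+1$
in place of $K$. So Lemma \ref{mean} applies to them, with $\tau$ and
$C$ independent of $n$. Set
\[
\Psi_n(x)=\frac1\tau\int_0^\tau\big(v^n_t(x)-v_t^n(0)\big)\,dt .
\]
Then $\Psi_n(0)=0$ and $\Psi_n$ satisfies \eqref{psi}. By (A),
\[
L_n\Psi_n=\frac1\tau\int_0^\tau\partial_tv^n_t\,dt
=\frac{v^n_\tau-\id}{\tau},
\]
so the first and second derivatives of $L_n\Psi_n$ are bounded by $C$.

By the Arzel\`a-Ascoli theorem, a subsequence of $(\Psi_n)$ converges
locally uniformly, with two derivatives, to a map $\Psi$ satisfying
\eqref{psi}. Along it $L_n\Psi_n\to L\Psi$ pointwise. By Arzel\`a-Ascoli
again, $L\Psi$ is $C^1$ and its derivative is bounded by $C$ and
$C$-Lipschitz.

Finally, $\Psi-\id$ is a contraction. Hence $\Psi$ is bijective, and it
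is a $C^2$-diffeomorphism by the inverse function theorem. The bounds on
$D(\Psi^{-1})=(D\Psi\circ\Psi^{-1})^{-1}$ follow from \eqref{psi}.
\end{proof}

\section{The stochastic flow and its stability}

We use the same notion of flow as \cite{K} and \cite{FGP}.

\begin{definition}
Let $\alpha\in(0,1)$. A family of random maps
$\phi_{s,t}:\RR^d\to\RR^d$, $0\le s\le t$, is a \emph{stochastic flow of
diffeomorphisms of class $C^{1,\alpha}$} for \eqref{SDE} if:
\begin{itemize}
\item[(a)] for all $s$ and $x$, the process $t\mapsto\phi_{s,t}(x)$ is a
continuous solution of \eqref{SDE}, and $\phi_{s,t}(x)$ is
$\mathcal F_{s,t}$-measurable;
\item[(b)] almost surely, every $\phi_{s,t}$ is a diffeomorphism; the
maps $\phi_{s,t}$, $\phi_{s,t}^{-1}$ and their derivatives are jointly
continuous in $(s,t,x)$; and these derivatives are $\alpha$-H\"older in
$x$ on compact sets, uniformly for bounded $s\le t$;
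\item[(c)] almost surely, $\phi_{s,s}=\id$ and
$\phi_{s,t}=\phi_{u,t}\circ\phi_{s,u}$ whenever $s\le u\le t$.
\end{itemize}
\end{definition}

The second classical fact we need is Kunita's theorem (see
\cite[Chapter II, Sections 3 and 4]{K} or \cite[Section 4.6]{K1}).

\begin{itemize}
\item[(B)] \emph{Let $\tilde b,\tilde\sigma$ be differentiable, with
$D\tilde b,D\tilde\sigma\in C_b^\theta$. Then the equation
\begin{equation}\label{conj}
dY_t=\tilde b(Y_t)\,dt+\tilde\sigma(Y_t)\,dW_t,\qquad Y_s=y,
\end{equation}
has a unique solution, and it has a stochastic flow of diffeomorphisms
$\xi_{s,t}$ which is of class $C^{1,\alpha}$ for all $\alpha<\theta$.
The derivative $J_t=D\xi_{s,t}(y)$ solves
\begin{equation}\label{var}
dJ_t=D\tilde b(Y_t)J_t\,dt+\sum_{i=1}^kD\tilde\sigma_i(Y_t)J_t\,dW^i_t,
\qquad J_s=I.
\end{equation}}
\end{itemize}

\begin{theorem}\label{main}
Under Hypotheses \ref{h1}, \ref{h2} and \ref{h3} the following hold.
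\begin{itemize}
\item[(i)] (pathwise uniqueness) For all $s\ge0$ and $x\in\RR^d$,
equation \eqref{SDE} has exactly one continuous adapted solution.

\item[(ii)] (differentiable flow) Equation \eqref{SDE} has a stochastic
flow of diffeomorphisms $\phi$, which is of class $C^{1,\alpha}$ for
every $\alpha\in(0,\theta)$.

\item[(iii)] (stability) Let $b_n$ be drifts with
$\sup_n[b_n]_\theta<\infty$, let $\phi^n$ be their flows, and put
$\delta_n=\|b_n-b\|_0$. For all $p\ge1$ and $T>0$ there is $M<\infty$
such that, for all $n$, $x\in\RR^d$ and $s\in[0,T]$,
\begin{align}
\E\sup_{t\in[s,T]}|\phi^n_{s,t}(x)-\phi_{s,t}(x)|^p
&\le M\,\delta_n^{\,p},\label{s1}\\
\E\sup_{t\in[s,T]}|D\phi^n_{s,t}(x)|^p&\le M,\label{s2}\\
\E\sup_{t\in[s,T]}|D\phi^n_{s,t}(x)-D\phi_{s,t}(x)|^p
&\le M\,\delta_n^{\,p\theta/(1+\theta)}.\label{s3}
\end{align}
In particular, if $b_n-b\to0$ in $C_b^\theta$, then \eqref{s2} holds and
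the left-hand sides of \eqref{s1} and \eqref{s3} tend to $0$, uniformly
in $x$ and $s$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1} (proof of (i) and (ii)). Take $\Psi$ from Theorem
\ref{map} and define
\[
\tilde b=(L\Psi)\circ\Psi^{-1},\qquad
\tilde\sigma=(D\Psi\,\sigma)\circ\Psi^{-1}.
\]
By Theorem \ref{map} and \eqref{K}, $D\tilde b$ and $D\tilde\sigma$
belong to $C_b^\theta$, with norms at most $C$. So (B) applies to
\eqref{conj}.

If $X$ solves \eqref{SDE}, then by It\^o's formula $\Psi(X)$ solves
\eqref{conj} with $y=\Psi(x)$. This proves uniqueness. Conversely, let
$\tilde L$ be the generator of \eqref{conj}. For every $C^2$ map $F$,
the chain rule gives
\[
(\tilde LF)\circ\Psi=L(F\circ\Psi),\qquad
(DF\,\tilde\sigma)\circ\Psi=D(F\circ\Psi)\,\sigma .
\]
For $F=\Psi^{-1}$ the right-hand sides are $b$ and $\sigma$. Hence, by
It\^o's formula, $\Psi^{-1}(Y)$ solves \eqref{SDE} with $x=\Psi^{-1}(y)$
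whenever $Y$ solves \eqref{conj}. Since $\Psi$ is a deterministic
$C^2$-diffeomorphism,
\[
\phi_{s,t}=\Psi^{-1}\circ\xi_{s,t}\circ\Psi
\]
inherits (a), (b) and (c) from $\xi$. This proves (i) and (ii).

\medskip\noindent\textbf{Step 2} (moments of the derivative). It is
enough to prove (iii) for $p\ge2$. Enlarge $K$ so that \eqref{K} holds
for $b$ and for all the $b_n$. From now on $C$ may also depend on $p$
and $T$. Fix $s\in[0,T]$ and write
$\tn{Z}_p=(\E\sup_{t\in[s,T]}|Z_t|^p)^{1/p}$.

We use the usual consequence of the Burkholder and Gronwall
inequalities. If $Z$ and $R\ge0$ are continuous adapted processes, $Z_s$
is deterministic and $dZ_t=A_t\,dt+B_t\,dW_t$, then
\begin{equation}\label{gr}
|A_t|+|B_t|\le C(|Z_t|+R_t)\quad\Longrightarrow\quad
\tn{Z}_p\le C(|Z_s|+\tn{R}_p).
\end{equation}
Let $Y^y=\xi_{s,\cdot}(y)$ and $J^y=D\xi_{s,\cdot}(y)$. With $R=0$,
\eqref{gr} gives
\[
\tn{Y^y-Y^{y'}}_p\le C|y-y'|,\qquad \tn{J^y}_p\le C,
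\]
for every $p\ge2$. By \eqref{var}, we may also apply \eqref{gr} to
$Z=J^y-J^{y'}$ with $R=|Y^y-Y^{y'}|^\theta|J^{y'}|$. Using H\"older's
inequality, we get
\[
\tn{J^y-J^{y'}}_p\le C\,\tn{Y^y-Y^{y'}}_{2p}^\theta\,\tn{J^{y'}}_{2p}
\le C|y-y'|^\theta .
\]
Now $D\phi_{s,t}(x)=D(\Psi^{-1})(Y_t^y)\,J_t^y\,D\Psi(x)$ with
$y=\Psi(x)$. The functions $D\Psi$ and $D(\Psi^{-1})$ are bounded and
globally $\theta$-H\"older, and $\Psi$ is Lipschitz. So the same use of
H\"older's inequality yields, for all $x,x'\in\RR^d$,
\begin{equation}\label{mom}
\tn{D\phi_{s,\cdot}(x)}_p\le C,\qquad
\tn{D\phi_{s,\cdot}(x)-D\phi_{s,\cdot}(x')}_p\le C|x-x'|^\theta .
\end{equation}
The constant depends on the drift only through $K$. Thus \eqref{mom}
holds for every $\phi^n$ too, which proves \eqref{s2}.

\medskip\noindent\textbf{Step 3} (end of the proof of (iii)). We may
suppose $0<\delta_n<\infty$. Let $X^n=\phi^n_{s,\cdot}(x)$ and
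$Y^n=\Psi(X^n)$, where $\Psi$ is still the map associated with $b$. By
It\^o's formula,
\[
dY^n_t=\tilde b(Y^n_t)\,dt+\tilde\sigma(Y^n_t)\,dW_t
+D\Psi(X^n_t)\,(b_n-b)(X^n_t)\,dt .
\]
Apply \eqref{gr} to $Z=Y^n-Y^{\Psi(x)}$ with $R=\delta_n$. Since
$\Psi^{-1}$ is Lipschitz, the difference
$U(x)=\phi^n_{s,\cdot}(x)-\phi_{s,\cdot}(x)$ satisfies
$\tn{U(x)}_p\le C\delta_n$ for all $x$. This is \eqref{s1}.

For a unit vector $e$ and $r>0$ we have
\[
DU(x)e=\frac{U(x+re)-U(x)}{r}
-\int_0^1\big(DU(x+\lambda re)-DU(x)\big)e\,d\lambda .
\]
By Minkowski's inequality, \eqref{s1}, and \eqref{mom} for $\phi$ and
$\phi^n$,
\[
\tn{DU(x)}_p\le C\big(\delta_n/r+r^\theta\big).
\]
Taking $r=\delta_n^{1/(1+\theta)}$ gives \eqref{s3}.
\end{proof}

\begin{remark}{\em
Theorem \ref{main} contains \cite[Theorem 7]{FGP}. There $b_n-b\to0$ in
$C_b^\theta$, the limits have no rate, and the expectation in \eqref{s1}
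is divided by $(1+|x|)^p$. Our form of (iii) also applies directly to
the mollifications of $b$, which converge uniformly and have bounded
seminorms but need not converge in $C_b^\theta$. This is the
approximation used in \cite[Theorem 11]{FGP} to extend the
Bismut-Elworthy-Li formula to \eqref{SDE}.}
\end{remark}

\end{document}
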